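\documentclass[a4paper,UKenglish]{article}

\usepackage{microtype}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{The separation of shuffle from renaming\\ in positive varieties of languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\alp}{\mathrm{alph}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
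\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
A positive variety of regular languages which is closed under surjective renaming is closed under shuffle. The converse is known for varieties closed under complement and for commutative positive varieties. We show that it fails in general. Our counterexample is defined by three inequalities, is decidable, contains all commutative languages and all group languages, and is closed under product as well as shuffle. It comes from a classification: on an interval of positive varieties starting at the piecewise testable languages, closure under shuffle is equivalent to closure under product. On a subinterval, whose top contains all languages with syntactic monoid in $\DS$, both are equivalent to closure under renaming. We also show that the converse does hold for positive varieties of shuffle ideals.
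\end{abstract}

\section{Introduction}\label{sec:intro}

Interleaving and relabelling appear wherever behaviours are described by words. The first models processes running side by side, and the second models an observer who cannot tell certain actions apart. On languages they become the \emph{shuffle} $K\sh L$ and the image $h(L)$ under a length-preserving morphism, or \emph{renaming}. Both preserve regularity, but few familiar subclasses of the regular languages are stable under them.

For Eilenberg's varieties of languages, which are closed under complement, the situation is completely understood. Perrot \cite{Perrot} described the commutative varieties closed under shuffle, and \'Esik and Simon \cite{EsikSimon} proved that the only non-commutative one is the class of all regular languages. They did so by simulating renamings with shuffles, and in this setting the two operations have the same strength.

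Without complement there is much more room. The \emph{positive varieties} of \cite{Pin95} correspond to classes of ordered monoids, and many non-commutative ones are closed under shuffle. Cano G\'omez and Pin \cite{CanoPin04} showed that there is a largest proper one, called $\cW$, and that $\cW$ is also the largest proper positive variety closed under renaming. Almeida, \'Esik and Pin \cite{AEP} set the goal of classifying the positive varieties closed under such operations, and treated the commutative case. There, once again, shuffle and surjective renaming cannot be told apart. In general one has the following implications between closure properties, the second for positive varieties containing the class $\cJ$ of piecewise testable languages.
\begin{equation}\label{eq:implications}
\text{surjective renaming}\quad\Longrightarrow\quad\text{shuffle}\quad\Longrightarrow\quad\text{product}
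\end{equation}
Can the first implication be reversed for every positive variety? To our knowledge this has remained open. A positive answer would reduce the classification problem for shuffle to the study of the ordered power monoid construction, which is the algebraic counterpart of renaming.

Our main result, Theorem~\ref{thm:main}, is that the answer is negative. The counterexample has all the closure properties listed for $\cW$ in \cite{CanoPin08}, with the sole exception of renaming.

The proof rests on one observation. A word belongs to $K\sh L$, or to $h(L)$, if its positions can be coloured in an acceptable way, and one can try to simplify a colouring by changing one position at a time. For a shuffle, such a change \emph{deletes} a letter from one word and \emph{inserts} it into another. For a renaming, it \emph{substitutes} one letter for another. A language may tolerate the first two kinds of edit and not the third. In Section~\ref{sec:toolkit} we express tolerance to edits by inequalities, which define positive varieties
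\begin{equation}\label{eq:chain}
\cJ\ \subseteq\ \cS\ \subseteq\ \cI\ \subseteq\ \cD\ \subseteq\ \cW .
\end{equation}
The languages of $\cD$ tolerate deletions, those of $\cI$ also tolerate insertions, and those of $\cS$ tolerate substitutions. Section~\ref{sec:recolouring} gives our second result, the classification in Theorem~\ref{thm:classification}: between $\cJ$ and $\cI$ the second implication of \eqref{eq:implications} is an equivalence, and between $\cJ$ and $\cS$ both are. Section~\ref{sec:separation} shows that neither statement extends to the next class in \eqref{eq:chain}. Section~\ref{sec:ideals} treats positive varieties of shuffle ideals, where a different argument gives a positive answer.

\textbf{Related work.} A survey of shuffle on regular languages is given in \cite{Pin22}. The link between renaming and power monoids goes back to Reutenauer \cite{Reutenauer} and Straubing \cite{Straubing}, and its ordered form is developed in \cite{CanoPin04,CanoPin12}. Almeida, Cano, Kl\'ima and Pin \cite{ACKP} construct large families of inequalities preserved by the ordered power operator. The resulting positive varieties are closed under shuffle because they are closed under surjective renaming, so that method cannot separate the two operations. Lemma~\ref{lem:criterion} below is the factorisation forest argument of Pin and Weil \cite{PinWeil}, in the form it takes for classes without complement \cite{BrancoPin,PlaceZeitoun}. Our simulations of other operations by shuffles of encoded words are in the spirit of \cite{Perrot,EsikSimon}.

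\section{An algebraic toolkit}\label{sec:toolkit}

\subsection{Positive varieties and inequalities}

Alphabets are finite. We write $\eps$ for the empty word and $\alp(w)$ for the set of letters of $w$. A \emph{factor} of a word is contiguous, whereas a \emph{subword} need not be. The shuffle $K\sh L$ consists of the words whose positions can be divided into two sets, one spelling a word of $K$ and the other a word of $L$. By \emph{product} we mean concatenation.

A \emph{positive variety} is a class of regular languages closed under finite unions and intersections (including the empty ones), under left and right quotients by words, and under inverse images of morphisms between free monoids. The \emph{shuffle ideals}, that is, the languages which are upward closed for the subword order, form a positive variety. So do their boolean combinations, the piecewise testable languages $\cJ$. The class $\cJ$ contains all finite languages, and $C^*$ for every subalphabet $C$.

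The syntactic preorder of $L\subseteq A^*$ is given by
\[
u\le_L v\quad\Longleftrightarrow\quad \text{for all } p,q\in A^*,\ \ puq\in L \text{ implies } pvq\in L .
\]
We write $\equiv_L$ for the associated equivalence. The quotient $A^*/{\equiv_L}$ is the \emph{ordered syntactic monoid} of $L$. If $L$ lies in a positive variety $\cV$, then so does the inverse image of every upset of this monoid, since it is a finite union of finite intersections of quotients of $L$.

In a finite monoid, $x^\omega$ denotes the idempotent power of $x$. An \emph{$\omega$-term} is built from variables by products and $\omega$-powers. A regular language \emph{satisfies} an inequality $s\le t$ between $\omega$-terms if its ordered syntactic monoid does. The languages satisfying a given set of inequalities form a positive variety \cite{Pin95}, and membership is decidable if the set is finite.

Satisfaction can be tested on words. Call $n\ge1$ an \emph{exponent} of $L$ if $u^n\equiv_L u^{2n}$ for all $u$. Every regular language has an exponent, and multiples of exponents are exponents. For any exponent $n$, the language $L$ satisfies $s\le t$ iff $s\le_L t$ holds whenever the variables are replaced by words and $\omega$ is replaced by $n$.

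\subsection{Three editing inequalities}

Consider the following inequalities.
\begin{align}
e&\le (e\,xz\,e)^\omega &&\text{where } e=(xyz)^\omega \tag{Del}\label{eq:del}\\
e&\le (e\,xyzyt\,e)^\omega &&\text{where } e=(xyzt)^\omega \tag{Ins}\label{eq:ins}\\
e&\le (e\,xyzyt\,e)^\omega &&\text{where } e=(xyzrt)^\omega \tag{Sub}\label{eq:sub}
\end{align}
Let $\cD$ be the positive variety defined by \eqref{eq:del}, let $\cI$ be defined by \eqref{eq:del} and \eqref{eq:ins}, and let $\cS$ be defined by \eqref{eq:sub}. Each inequality allows an edit inside a long repetition, provided that the edit is itself repeated. In a monoid $M$, call $d$ a \emph{factor} of $e$ if $e\in MdM$.

\begin{lemma}\label{lem:edit}
Let $e=pcq$ be an idempotent of a finite ordered monoid $M$, and let $d$ be a factor of $e$. Then $e\le(e\,pdq\,e)^\omega$ in each of the following cases:
\begin{enumerate}[(i)]
\item $M$ satisfies \eqref{eq:del} and $d=1$;
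\item $M$ satisfies \eqref{eq:ins} and $c=1$;
\item $M$ satisfies \eqref{eq:sub}.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) take $(x,y,z)=(p,c,q)$. For (ii) and (iii) write $e=fdg$ and take $(x,y,z,r,t)=(f,d,gp,c,q)$. Then $xyzrt=e$ and $xyzyt=e\,pdq$.
\end{proof}

Setting $r=1$ in \eqref{eq:sub} gives \eqref{eq:ins}, and setting $y=z=1$ gives \eqref{eq:del}. Hence $\cS\subseteq\cI\subseteq\cD$. We need two facts about $\cW$: it is the largest positive variety not containing $(ab)^*$, and it is closed under commutative closure \cite{CanoPin04,CanoPin08}. The language $(ab)^*$ violates \eqref{eq:del} at $(x,y,z)=(a,b,\eps)$, so $\cD\subseteq\cW$.

For the remaining inclusion in \eqref{eq:chain}, recall that a finite monoid is in $\DS$ iff the factors of each idempotent form a submonoid \cite{Almeida}. Finite groups and finite commutative monoids are in $\DS$. So are the syntactic monoids of piecewise testable languages, which are $J$-trivial by \cite{Simon75}.

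\begin{lemma}\label{lem:DS}
Let $e$ be an idempotent of $M\in\DS$ and let $m$ be a product of factors of $e$. Then $eme$ is a unit of the monoid $eMe$. Consequently every language with syntactic monoid in $\DS$ belongs to $\cS$.
\end{lemma}
\begin{proof}
The element $eme$ is a factor of $e$, say $e=f(eme)g$. Then $e=(efe)(eme)(ege)$, and in a finite monoid every factor of the identity is a unit. It follows that $(eme)^\omega=e$, so \eqref{eq:sub} holds with equality.
\end{proof}

\subsection{Closure under product}

We begin with the implications \eqref{eq:implications}. For an alphabet $A$, let $A_1$ and $A_2$ be disjoint copies of $A$, with letters $a_1$ and $a_2$ for $a\in A$. Let $\pi_i$ be the morphism which sends $a_i$ to $a$ and erases all other letters, and let $\pi:(A_1\cup A_2)^*\to A^*$ be the renaming which forgets indices. Then
\begin{equation}\label{eq:shuffle}
K\sh L=\pi\big(\pi_1^{-1}(K)\cap\pi_2^{-1}(L)\big),
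\end{equation}
which gives the first implication.

\begin{lemma}\label{lem:shuffleproduct}
A positive variety $\cV\supseteq\cJ$ which is closed under shuffle is closed under product.
\end{lemma}
\begin{proof}
Let $K,L\subseteq A^*$ be in $\cV$. Over the alphabet $A_1\cup A_2\cup\{\#\}$ put
\[
P=\pi_1^{-1}(K)\cap\pi_2^{-1}(L)\cap A_1^*\#A_2^*,
\]
and let $R$ be the set of words with no subword in $A_1A_2$. Both $A_1^*\#A_2^*$ and $R$ are piecewise testable, so $P\sh R\in\cV$. Define a morphism by $\delta(a)=\#a_1a_2$. It suffices to show that $w\in KL$ iff $\delta(w)\#\in P\sh R$.

Let $w=uv$ with $u\in K$ and $v\in L$. Give to $P$ the $A_1$-letters of $\delta(u)$, the $\#$ following $\delta(u)$, and the $A_2$-letters of $\delta(v)$. What remains is in $R$.

Conversely, the unique $\#$ given to $P$ cuts $w$ as $uv$. In $\delta(u)$ every $A_2$-letter goes to $R$, so the $A_1$-letter just before it goes to $P$. In $\delta(v)$ every $A_1$-letter goes to $R$, so the $A_2$-letter just after it goes to $P$. Hence $u\in K$ and $v\in L$.
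\end{proof}

\begin{lemma}\label{lem:product}
If $K$ and $L$ satisfy an inequality of the form $s^\omega\le s^\omega t s^\omega$, then so does $KL$. In particular $\cS$, $\cI$ and $\cD$ are closed under product.
\end{lemma}
\begin{proof}
Take a common exponent of $K$, $L$ and $KL$, and let $u\le uvu$ be an instance of the inequality on words. If $puq\in KL$ then $puuq\in KL$, since $u\equiv_{KL}uu$. One of the two copies of $u$ lies entirely within the $K$-part or within the $L$-part, and may be replaced by $uvu$. Using $u\equiv_{KL}uu$ again gives $puvuq\in KL$. The last claim follows because $(eme)^\omega=e(eme)^\omega e$ for idempotent $e$.
\end{proof}

We use Simon's factorisation forest theorem \cite{Simon90} in the following form. Let $\alpha:A^*\to N$ be a morphism to a finite monoid. Letters have rank $0$. A word has rank at most $k+1$ if it is a product of one or two words of rank at most $k$, or of three or more words of rank at most $k$ which $\alpha$ maps to the same idempotent. The theorem says that the ranks of non-empty words are bounded.

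\begin{lemma}\label{lem:criterion}
Let $\cV\supseteq\cJ$ be a positive variety closed under product, and let $L\subseteq A^*$ be regular. Let $\sqsubseteq$ be a preorder on $A^*$ such that the sets $\up u=\{v\mid u\sqsubseteq v\}$ are finite in number and belong to $\cV$. Suppose that
\begin{equation}\label{eq:criterion}
u\sqsubseteq v\ \text{ and }\ u\equiv_L uu\quad\text{imply}\quad u\le_L uvu .
\end{equation}
Then $L\in\cV$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the syntactic morphism of $L$. Define finite families of languages of $\cV$ by
\[
\cF_0=\{\{a\}\mid a\in A\},\qquad
\cF_{k+1}=\cF_k\cup\{KK',\ K(\up u)K'\mid K,K'\in\cF_k,\ u\in A^*\}.
\]
We claim that every word $w$ of rank at most $k$ lies in some $K_w\in\cF_k$ all of whose elements $w'$ satisfy $w\le_L w'$. This is clear for letters, and the inductive step is clear for products of one or two words.

Let $w=w_1\cdots w_m$ with $m\ge3$, where the $w_i$ have rank at most $k$ and the same idempotent image $e$. Put $u=w_2\cdots w_{m-1}$ and $K_w=K_{w_1}(\up u)K_{w_m}$. The image of a word of $K_w$ is at least $e\,\alpha(v)\,e$ for some $v\sqsupseteq u$. Since $\alpha(u)=e$, condition \eqref{eq:criterion} gives $e\,\alpha(v)\,e\ge e=\alpha(w)$. This proves the claim.

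As ranks are bounded, $L$ is the union of finitely many languages $K_w$, together with $\{\eps\}$ if $\eps\in L$.
\end{proof}

\section{Recolouring}\label{sec:recolouring}

Let $h:B^*\to A^*$ be a renaming. We think of a word in $h^{-1}(w)$ as a colouring of $w$. Some colourings are harmless: if all occurrences of a letter receive the same colour, then the colouring is given by a morphism, and positive varieties are closed under inverse morphisms. The following condition allows us to reach such a colouring in the middle of any long repetition.

\begin{definition}
A morphism $\psi:B^*\to M$ to a finite ordered monoid is \emph{$h$-flexible} if
\[
e\le\big(e\,\psi(Z')\,e\big)^\omega
\]
whenever $e=\psi(Z)$ is idempotent and $Z'$ is obtained from $Z$ by replacing one occurrence of a letter $b$ by a letter $b'\in\alp(Z)$ with $h(b')=h(b)$.
\end{definition}

\begin{proposition}\label{prop:recolour}
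Let $\cV\supseteq\cJ$ be a positive variety closed under product. Let $\psi:B^*\to M$ be $h$-flexible, and suppose that $\psi^{-1}(P)\in\cV$ for every upset $P$ of $M$. Then $h(\psi^{-1}(P))\in\cV$ for every upset $P$.
\end{proposition}
\begin{proof}
Fix $P$ and put $L=h(\psi^{-1}(P))$. Call a morphism $\sigma:A^*\to B^*$ a \emph{section} if, for each letter $a$, the word $\sigma(a)$ is empty or is a letter of $h^{-1}(a)$. There are finitely many sections. Define
\[
u\sqsubseteq v\quad\Longleftrightarrow\quad \alp(v)\subseteq\alp(u)\ \text{ and }\ \psi\sigma(u)\le\psi\sigma(v)\text{ for all sections }\sigma .
\]
The set $\up u$ is the intersection of $\alp(u)^*$ with finitely many languages $\sigma^{-1}\psi^{-1}(P')$, where $P'$ is an upset. So these sets are finite in number and belong to $\cV$. By Lemma~\ref{lem:criterion} it remains to check \eqref{eq:criterion}.

Let $u\sqsubseteq v$ and $u\equiv_L uu$, and let $puq\in L$. For every $N\ge1$ we have $pu^Nq\in L$, so there is a word
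\begin{equation}\label{eq:coloured}
p'\,w_1\cdots w_N\,q'\ \in\ \psi^{-1}(P)
\end{equation}
with $h(p')=p$, $h(q')=q$ and $h(w_i)=u$ for all $i$. For large $N$, Ramsey's theorem gives $i\le j$ such that $W=w_i\cdots w_j$ has idempotent image under $\psi$. Write $h(W)=u^k$ with $k=j-i+1$. Choose a section $\sigma$ with $\sigma(a)\in\alp(W)$ for every $a\in\alp(u)$. Recolouring one position at a time, we obtain words
\[
W=W_0,\ W_1,\ \ldots,\ W_m=\sigma(u^k),
\]
each arising from its predecessor by replacing one occurrence of a letter $b$ by $\sigma(h(b))$.

We construct, for $0\le\ell\le m$, words $X_\ell$ and $Y_\ell$ such that
\begin{enumerate}[(a)]
\item $h(X_\ell)$ and $h(Y_\ell)$ lie in $u^+$, and $\alp(W)\subseteq\alp(X_\ell)$;
\item $\psi(X_\ell W_\ell Y_\ell)$ is idempotent and is at least $\psi(W)$.
\end{enumerate}
Take $X_0=Y_0=W$. Given $X_\ell$ and $Y_\ell$, put $Z=X_\ell W_\ell Y_\ell$ and $Z'=X_\ell W_{\ell+1}Y_\ell$. The new letter occurs in $W$, hence in $Z$ by (a). Let $n\ge 1$ be such that all $n$-th powers in $M$ are idempotent. By flexibility, the image of $(ZZ'Z)^n$ is an idempotent which is at least $\psi(Z)$. We can therefore take
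\[
X_{\ell+1}=ZX_\ell,\qquad Y_{\ell+1}=Y_\ell Z(ZZ'Z)^{n-1}.
\]

Finally, put $W'=X_m\,\sigma(v)\,\sigma(u^{k-1})\,Y_m$. Since $\psi\sigma(u)\le\psi\sigma(v)$, we have $\psi(W)\le\psi(W')$ by (b). Since $\alp(v)\subseteq\alp(u)$, we have $h\sigma(v)=v$, and so $h(W')\in u^+vu^+$. Replacing $W$ by $W'$ in \eqref{eq:coloured} shows that $L$ meets $pu^+vu^+q$. As $u\equiv_L uu$, this gives $puvuq\in L$.
\end{proof}

\subsection{Recolouring a renaming}

\begin{proposition}\label{prop:renaming}
Let $\cV\supseteq\cJ$ be a positive variety closed under product. If $L\in\cV\cap\cS$, then $h(L)\in\cV$ for every renaming $h$.
\end{proposition}
\begin{proof}
The syntactic morphism of $L$ is $h$-flexible by Lemma~\ref{lem:edit}(iii). Apply Proposition~\ref{prop:recolour}.
\end{proof}

\subsection{Recolouring a shuffle}

\begin{proposition}\label{prop:shuffle}
Let $\cV\supseteq\cJ$ be a positive variety closed under product. If $L_1,L_2\in\cV\cap\cI$, then $L_1\sh L_2\in\cV$.
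\end{proposition}
\begin{proof}
Let $\varphi_i:A^*\to M_i$ be the syntactic morphism of $L_i$, and let
\[
\psi=(\varphi_1\pi_1,\varphi_2\pi_2):(A_1\cup A_2)^*\to M_1\times M_2 ,
\]
with the componentwise order. Every upset of $M_1\times M_2$ is a finite union of products of upsets, so its inverse image is in $\cV$. By \eqref{eq:shuffle} and Proposition~\ref{prop:recolour} it suffices to show that $\psi$ is $\pi$-flexible.

Let $\psi(Z)=(e_1,e_2)$ be idempotent. There is nothing to prove if $Z'=Z$, so by symmetry suppose that an occurrence of $a_1$ is replaced by $a_2\in\alp(Z)$. In the first coordinate this deletes a factor from a factorisation of $e_1$, and Lemma~\ref{lem:edit}(i) applies. In the second it inserts $\varphi_2(a)$ into a factorisation of $e_2$. This element is a factor of $e_2$ because $a_2\in\alp(Z)$, so Lemma~\ref{lem:edit}(ii) applies.
\end{proof}

Together with \eqref{eq:shuffle} and Lemma~\ref{lem:shuffleproduct}, the last two propositions give the classification.

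\begin{theorem}\label{thm:classification}
Let $\cV$ be a positive variety containing the piecewise testable languages.
\begin{enumerate}[(i)]
\item If $\cV\subseteq\cI$, then $\cV$ is closed under shuffle iff it is closed under product.
\item If $\cV\subseteq\cS$, then closure under product, under shuffle, under surjective renaming and under renaming are all equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:closures}
The class $\cS$ is closed under product, shuffle and renaming. If $\cJ\subseteq\cV\subseteq\cS$, then the least positive varieties which contain $\cV$ and are closed under product, under shuffle and under renaming, respectively, coincide.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lem:product} and Theorem~\ref{thm:classification}(ii). The three closures therefore lie between $\cJ$ and $\cS$, and the theorem applies to each.
\end{proof}

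\section{Separation}\label{sec:separation}

Both separations use the same inequality. Let $\cQ$ be the positive variety defined by
\begin{equation}\label{eq:sq}
(xxy)^\omega\ \le\ (xxy)^\omega\,x^\omega\,(xxy)^\omega . \tag{Sq}
\end{equation}

\begin{lemma}\label{lem:Q}
The class $\cQ$ is closed under product and contains all piecewise testable languages, commutative regular languages and group languages.
\end{lemma}
\begin{proof}
Closure under product is Lemma~\ref{lem:product}. Let $M$ be the syntactic monoid of a language of one of the three kinds, and let $e=(xxy)^\omega$. By Lemma~\ref{lem:DS}, $ex^\omega e$ is a unit of $eMe$. If $M$ is $J$-trivial then $e$ is the only such unit. If $M$ is commutative or a group then $ex^\omega e$ is idempotent. In all cases $ex^\omega e=e$.
\end{proof}

\subsection{Separation of shuffle from renaming}

Let $h:\{a_1,a_2,b\}^*\to\{a,b\}^*$ be the surjective renaming which forgets indices. A \emph{defect} of a word over $\{a,b\}$ is an occurrence of one of the factors $bb$, $bab$, $baaa$. Let $T$ be the set of words with at least two defects, and put
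\begin{equation}\label{eq:L}
L_0=(a_1a_2b)^*\ \cup\ h^{-1}(T),\qquad\text{so that}\qquad h(L_0)=(aab)^*\ \cup\ T .
\end{equation}

\begin{lemma}\label{lem:L0}
The language $L_0$ belongs to $\cI\cap\cQ$, and $h(L_0)$ does not belong to $\cQ$.
\end{lemma}
\begin{proof}
For every $n\ge1$ the word $(aab)^n$ is in $h(L_0)$. The word $(aab)^na^n(aab)^n$ has exactly one defect, so it is not. Hence $h(L_0)$ violates \eqref{eq:sq}.

Let $n\ge4$ be an exponent of $L_0$. An instance on words of \eqref{eq:del}, \eqref{eq:ins} or \eqref{eq:sq} has the form $u^n\le u^nvu^n$, where $u$ is $xyz$, $xyzt$ or $xxy$ respectively. If $u$ is empty then so is $v$, so assume $u\neq\eps$. Let $pu^nq\in L_0$. We must show that $pu^nvu^nq\in L_0$.

Suppose first that $h(pu^nq)\in T$. Defects have length at most $4$ and $|u^n|\ge4$, so each defect lies within the prefix $h(pu^n)$ or within the suffix $h(u^nq)$. Hence $h(pu^nvu^nq)$ has at least as many defects, and lies in $T$.

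Suppose now that $pu^nq\in R$, where $R=(a_1a_2b)^*$. A word is in $R$ iff its length is divisible by $3$ and its $i$-th letter is $a_1$, $a_2$ or $b$ according as $i\equiv1,2$ or $0\pmod 3$. This has two consequences. If $ww$ is a factor of a word of $R$, then $3$ divides $|w|$. Deleting or repeating a factor of length divisible by $3$ preserves membership in $R$. In particular $3$ divides $|u|$, the word $u$ contains $b$, and $pu^jq\in R$ for all $j$.

For \eqref{eq:sq}, the square $xx$ is a factor of $u$, so $3$ divides $|x|$. The word $pu^nx^nu^nq$ arises from $pu^{2n}q$ by repeating $x$, so it lies in $R$.

For \eqref{eq:del} and \eqref{eq:ins}, the right-hand side is $w^n$ with $w=u^nu'u^n$, where $u'$ is obtained from $u$ by deleting $y$ or by inserting a copy of $y$. If $h(w)$ has a defect, then $h(pw^nq)$ has at least $n$ defects and we are done. Otherwise any two consecutive occurrences of $b$ in $w$ are at distance $3$, so all occurrences of $b$ in $w$ are at positions congruent modulo $3$. Comparing the first and last copies of $u$, we see that $3$ divides $|u'|$, and hence $|y|$.

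In the case of deletion this shows at once that $pwq\in R$. In the case of insertion, the letters of $pu^{2n+1}q$ keep their positions modulo $3$. The inserted copy of $y$, if non-empty, is a factor of a word of $R$ and contains $b$. That occurrence of $b$ is in the correct residue class, and therefore so is every letter of the copy. Again $pwq\in R$. In both cases $3$ divides $|w|$, so $pw^nq\in R$.
\end{proof}

\begin{theorem}\label{thm:main}
The positive variety $\cI\cap\cQ$, defined by \eqref{eq:del}, \eqref{eq:ins} and \eqref{eq:sq}, is closed under shuffle but not under surjective renaming. It is decidable, contains all piecewise testable, commutative regular and group languages, and is closed under product and under commutative closure.
\end{theorem}
\begin{proof}
It contains the listed languages by Lemmas~\ref{lem:DS} and~\ref{lem:Q}, and is closed under product by Lemmas~\ref{lem:product} and~\ref{lem:Q}. By Theorem~\ref{thm:classification}(i) it is closed under shuffle. By Lemma~\ref{lem:L0} it is not closed under surjective renaming. It is decidable because it is defined by finitely many inequalities. Finally, it is contained in $\cW$, so the commutative closure of each of its members is a commutative regular language.
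\end{proof}

\begin{remark}
A substitution is a deletion followed by an insertion, so it may seem odd that \eqref{eq:del} and \eqref{eq:ins} do not suffice for renaming. The reason is visible in the proof of Proposition~\ref{prop:recolour}: every intermediate word remains as a factor of the final one. Each step must therefore preserve the underlying uncoloured word. For a shuffle, the deletion and the insertion happen at the same time in different components, and the underlying word is unchanged. For a renaming they would happen one after the other, and the deletion alone would be seen in the underlying word.
\end{remark}

\begin{corollary}
There are continuum many positive varieties which are closed under shuffle and product but not under surjective renaming. One of them consists of star-free languages.
\end{corollary}
\begin{proof}
For a set $\Pi$ of primes, consider the regular languages for which every group in the syntactic monoid has order divisible only by primes of $\Pi$. They form a variety which is closed under product and contains the star-free languages, and for $\Pi=\emptyset$ they are exactly the star-free languages \cite{Schutzenberger,Eilenberg}. Let $\cV_\Pi$ be its intersection with $\cI\cap\cQ$. By Theorem~\ref{thm:classification}(i), $\cV_\Pi$ is closed under shuffle. It contains $L_0$, which is star-free, but not $h(L_0)$. For a prime $p$ it contains $(a^p)^*$ iff $p\in\Pi$, so the $\cV_\Pi$ are distinct.
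\end{proof}

Cano G\'omez and Pin \cite{CanoPin08} ask for a constructive description of $\cW$. The language $L_0$ shows that the operations under which they know $\cW$ to be closed do not generate it from the commutative and group languages, nor even from $\DS$.

\begin{corollary}
The least positive variety which contains the languages with syntactic monoid in $\DS$ and is closed under product, shuffle, renaming and commutative closure is strictly smaller than $\cW$.
\end{corollary}
\begin{proof}
The class $\cS$ contains these languages and is closed under the first three operations, by Lemma~\ref{lem:DS} and Corollary~\ref{cor:closures}. It is closed under the fourth by the argument in Theorem~\ref{thm:main}. Now $L_0\in\cI\subseteq\cW$. If $L_0$ were in $\cS$, then Proposition~\ref{prop:renaming} applied to $\cQ$ would give $h(L_0)\in\cQ$, contrary to Lemma~\ref{lem:L0}.
\end{proof}

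\subsection{Separation of product from shuffle}

We now show that \eqref{eq:ins} cannot be dropped from Theorem~\ref{thm:classification}(i). Let $s$ be a word containing each of $a,b,c$ exactly once. Let $J_s$ be the set of words $s's''$, where $s'$ is a prefix and $s''$ a suffix of $s$, both possibly empty. For a further letter $\#$ put
\[
K_{s,\#}=(s\#)^*\ \cup\ (s\#)^*\,(J_s\setminus\{s\})\,\#\,\{a,b,c,\#\}^* .
\]
A \emph{block} of a word is the possibly empty factor between an occurrence of $\#$ and the previous one, or the start of the word. In a word of $K_{s,\#}$, the first block different from $s$, if there is one, lies in $J_s$.

\begin{lemma}\label{lem:K}
The language $K=K_{s,\#}$ belongs to $\cD\cap\cQ$.
\end{lemma}
\begin{proof}
Call a word \emph{periodic} if it is a prefix of a word of $(s\#)^*$, and put $E=(s\#)^*(J_s\setminus\{s\})\#$. Since $(s\#)^{-1}K=K$, periodic words whose lengths are congruent modulo $4$ give the same left quotient of $K$.

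Let $n\ge9$ be an exponent of $K$. Consider an instance $u^n\le u^nvu^n$ of \eqref{eq:del} or \eqref{eq:sq} with $u\ne\eps$, and let $pu^nq\in K$. If $pu^n$ has a prefix in $E$, then all its extensions lie in $K$ and we are done. Otherwise $pu^n$ is a prefix of a word of $(s\#)^*\cup E$. Words of $J_s\#$ have length at most $7$, so $pu^2$ is periodic. Hence $4$ divides $|u|$, the word $u$ contains $\#$, and $pu^j$ is periodic for all $j$.

For \eqref{eq:sq}, the square $xx$ is a factor of a periodic word, so $4$ divides $|x|$. Then $pu^nvu^n$ is periodic and has the same length modulo $4$ as $pu^n$, which gives $pu^nvu^nq\in K$. The same argument applies to \eqref{eq:del} when $4$ divides $|y|$.

It remains to treat \eqref{eq:del} when $4$ does not divide $|y|$. We have $pu^nx\in(s\#)^*s'$ for a prefix $s'$ of $s$, and $zu^n$ begins with $s''\#$ for a suffix $s''$ of $s$. Since $pu^nxyzu^n$ is periodic, $|s'|+|y|+|s''|\equiv3\pmod4$, and so $s's''\neq s$. Thus $pu^nxzu^n$, which is a prefix of $pu^nvu^nq$, has a prefix in $E$.
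\end{proof}

\begin{theorem}\label{thm:second}
The positive variety $\cD\cap\cQ$ lies between $\cJ$ and $\cW$ and is closed under product, but it is not closed under shuffle.
\end{theorem}
\begin{proof}
Only the last claim needs proof. Regard $K_1=K_{bac,\#}$ and $K_2=K_{acb,\$}$ as languages over $\{a,b,c,\#,\$\}$. They still lie in $\cD\cap\cQ$, since enlarging the alphabet amounts to an inverse morphism followed by an intersection with a language $C^*$. Put $x=abc$ and $y=\#\$$. As $xx\in bac\sh acb$, we have $(xxy)^n\in K_1\sh K_2$ for all $n$. We show that for $n\ge3$ the word
\[
w=(xxy)^nx^n(xxy)^n
\]
is not in $K_1\sh K_2$, so that $K_1\sh K_2\notin\cQ$.

Suppose that $w$ is divided into $w_1\in K_1$ and $w_2\in K_2$. Every $\#$ goes to $w_1$ and every $\$$ to $w_2$. So the $j$-th maximal factor of $w$ over $\{a,b,c\}$ is divided into the $j$-th blocks of $w_1$ and $w_2$. One of these factors is $x^{n+2}$, so there is a least $j$ for which this pair of blocks $(t_1,t_2)$ differs from $(bac,acb)$. By minimality, $t_1\in J_{bac}$ and $t_2\in J_{acb}$. Then $|t_1|+|t_2|\le12<|x^{n+2}|$, so the $j$-th factor is $abcabc$.

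Order the letters by $a<b<c$, and call a pair of adjacent letters a \emph{descent} if the first is at least the second. A subword of $abcabc$ has at most one descent. The words of length greater than $3$ in $J_{bac}$ and in $J_{acb}$ are, respectively,
\begin{gather*}
bbac,\quad baac,\quad bacc,\quad babac,\quad bacac,\quad bacbac;\\
aacb,\quad accb,\quad acbb,\quad acacb,\quad acbcb,\quad acbacb.
\end{gather*}
Each has at least two descents. Hence $|t_1|=|t_2|=3$. But the only word of length $3$ in $J_s$ is $s$, so $(t_1,t_2)=(bac,acb)$, a contradiction.
\end{proof}

\section{Varieties of shuffle ideals}\label{sec:ideals}

Theorem~\ref{thm:classification} says nothing about positive varieties which do not contain $\cJ$. We now treat those consisting of shuffle ideals. Products need not be available here, and we simulate a renaming directly, by a shuffle of many languages.

\subsection{Two combinatorial lemmas}

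Call a word $w$ \emph{$k$-rich} if every word of length at most $k$ over $\alp(w)$ is a subword of $w$. The first lemma is a standard consequence of the factorisation of a word into arches.

\begin{lemma}\label{lem:rich}
For every alphabet $A$ and every $k\ge1$ there is an $N$ such that each word over $A$ is a product of at most $N$ factors, each of which is a letter or is $k$-rich.
\end{lemma}
\begin{proof}
We use induction on $|\alp(w)|$, the empty word being the empty product. Given $w\neq\eps$, repeatedly remove the shortest prefix containing all letters of $\alp(w)$. If this can be done $k$ times, then $w$ is $k$-rich. Otherwise $w=w_0c_1w_1\cdots c_jw_j$ with $j<k$, where the $c_i$ are letters and each $w_i$ has fewer distinct letters than $w$.
\end{proof}

The second is the lower bound for the chromatic number of the shift graphs of Erd\H{o}s and Hajnal \cite{ErdosHajnal}.

\begin{lemma}\label{lem:shift}
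If the pairs $(i,j)$ with $1\le i<j\le m$ are labelled with at most $r$ labels and $m>2^r$, then there are $i<j<l$ such that $(i,j)$ and $(j,l)$ have the same label.
\end{lemma}
\begin{proof}
Let $S_j$ be the set of labels of the pairs $(i,j)$ with $i<j$. There are $j<l$ with $S_j=S_l$, and the label of $(j,l)$ belongs to $S_l$.
\end{proof}

\subsection{Simulation of renamings}

\begin{theorem}\label{thm:ideals}
A positive variety of shuffle ideals is closed under shuffle iff it is closed under surjective renaming.
\end{theorem}
\begin{proof}
One direction is \eqref{eq:shuffle}. For the other, let $\cV$ be closed under shuffle. A surjective renaming is a composite of surjective renamings $h:B^*\to A^*$ under which each letter has at most two preimages. For such an $h$ there is a surjective renaming $g:(A_1\cup A_2)^*\to B^*$ with $hg=\pi$, and then $h(K)=\pi(g^{-1}(K))$ for all $K$. It is therefore enough to show that $\pi(L)\in\cV$ for every $L\subseteq(A_1\cup A_2)^*$ in $\cV$.

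By Higman's lemma there is a $k\ge1$ such that every word of $L$ has a subword in $L$ of length at most $k$. Take $N$ from Lemma~\ref{lem:rich} and $m>2^{2^N}$. Let $C$ be the alphabet with letters $a_{ij}$, for $a\in A$ and $1\le i<j\le m$. Let $\delta:A^*\to C^*$ send $a$ to the product of all $a_{ij}$ in some fixed order. For $i<j<l$, let $\tau_{ijl}$ be the morphism which sends $a_{ij}$ to $a_1$ and $a_{jl}$ to $a_2$, for each $a\in A$, and erases all other letters. Put
\[
K_j=\bigcap_{i,l\,:\,i<j<l}\tau_{ijl}^{-1}(L),\qquad U=\delta^{-1}(K_1\sh\cdots\sh K_m),
\]
where $K_1=K_m=C^*$. Then $U\in\cV$. We show that $U=\pi(L)$.

Let $w=\pi(w')$ with $w'\in L$. Divide $\delta(w)$ into $m$ components as follows. At a position where $w'$ has $a_1$, give each $a_{ij}$ to component $j$. At a position where $w'$ has $a_2$, give each $a_{ij}$ to component $i$. Then $\tau_{ijl}$ maps component $j$ to $w'$ for all $i<j<l$. Hence $w\in U$.

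Conversely, let $\delta(w)$ be divided into components $z_1\in K_1,\ldots,z_m\in K_m$. Factorise $w$ as in Lemma~\ref{lem:rich}, and call a position \emph{isolated} if it forms a factor by itself. Label $(i,j)$ by the set of isolated positions whose letter $a_{ij}$ was given to component $j$. By Lemma~\ref{lem:shift} there are $i<j<l$ such that $(i,j)$ and $(j,l)$ have the same label.

Consider $z=\tau_{ijl}(z_j)\in L$. An isolated position contributes at most one letter to $z$. Indeed, if its letter $a_{ij}$ was given to component $j$, then its letter $a_{jl}$ was given to component $l$. Take a subword $z'\in L$ of $z$ of length at most $k$, and cut it into pieces according to the factors of $w$ from which its letters come. The image under $\pi$ of each piece is a subword of the corresponding factor, by what we have just seen for isolated positions and by $k$-richness for the other factors. So $\pi(z')$ is a subword of $w$. Giving arbitrary indices to the remaining positions of $w$ yields a word $w'$ with $\pi(w')=w$ which has $z'$ as a subword. Since $L$ is a shuffle ideal, $w'\in L$.
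\end{proof}

\section{Conclusion and future work}

Shuffle and renaming have the same strength for varieties closed under complement, but not for positive varieties. Among the positive varieties between $\cJ$ and $\cW$, closure under renaming, under shuffle and under product are three different conditions. The last two agree below $\cI$, and all three agree below $\cS$. In particular the fixed points of the ordered power operator do not account for all positive varieties closed under shuffle.

A complete classification is still missing. Above $\cI$, Theorem~\ref{thm:second} shows that closure under product is no longer enough, and we do not know what should replace it. At the other end, we do not know whether shuffle and surjective renaming are equivalent for every positive variety contained in $\cS$. They are equivalent if the variety contains $\cJ$, if it consists of shuffle ideals, or if it is commutative. The problem of describing $\cW$ constructively also remains open, and any solution will have to produce languages such as \eqref{eq:L}.

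\end{document}
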